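\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.72]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\p}{\mathbb{P}}

\title{\bfseries The Supermarket Model Mixes Rapidly\\ on Every Symmetric Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
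\maketitle

\begin{abstract}
\noindent
In the supermarket model each task is offered some of $n$ queues of serving rate $1$, and joins the shortest. We prove that on every vertex-transitive network, at every arrival rate $\lambda<1$ per vertex, the queues forget their initial condition at an exponential rate which depends on $\lambda$ alone. Nothing is assumed about the degree, the geometry or the number of choices. The worst mixing time from queues of length at most $H$ has order
\[
\log n+H.
\]
Logarithmic mixing was previously available for a fixed number of uniformly random choices, or for $\lambda$ small in terms of the degree. Symmetry cannot be dropped: there are bounded degree networks of arbitrarily small load which need polynomial time to mix. We also obtain exponential decay of correlations, and rapid mixing on dynamic regular hypergraphs, for all $\lambda<1$.
\end{abstract}

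\refstepcounter{section}
A task which compares a few queues before joining one waits much less than a task assigned blindly. When the comparison is between $d$ uniform samples from $n$ queues, this is the model JSQ$(d)$ of \cite{VDK96,Mit96}. It can be analysed at every load because the proportions of queues of each length form a Markov chain. That reduction is lost once the choices are constrained by a network, a problem which goes back to \cite{Mit96} and to the work on rings in \cite{Tur98,Gas15}.

Two approaches have been used to control the dependence between neighbouring queues. One recovers the mean-field model, by letting the degrees diverge \cite{MBL18,BMW19,RM23} or by resampling the graph quickly \cite{GBL23}. The other, taken by Fernley and Gerencs\'er \cite{FG25} on a dynamic hypergraph, makes arrivals so rare that the history of a queue is contained in a subcritical branching process. Neither says what happens on a sparse network under substantial load. In particular, there might be a second threshold, below capacity, at which mixing becomes slow and correlations become long range. In this article we rule that out for all symmetric networks at once.

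\begin{definition}[Supermarket model on a network]
A \emph{list} is a non-empty sequence $\ell=(\ell_1,\dots,\ell_k)$ of distinct elements of $[n]$, of any length. A \emph{network} is a finite measure $\mu$ on lists. Each vertex of $[n]$ holds a queue served at rate $1$. Tasks with list $\ell$ arrive at Poisson rate $\mu(\ell)$ and join the first of the shortest queues on their list. The \emph{load} is
\[
\max_{\emptyset\neq S\subseteq[n]}\frac{\mu(\ell\subseteq S)}{|S|}.
\]
\end{definition}

Ties are broken uniformly by listing the choices in uniform order. By the model \emph{on a graph} we mean, as in \cite{MBL18,FG25}, that tasks arrive at rate $\lambda$ at each vertex and list that vertex and its neighbours in uniform order. Its load is $\lambda$.

\begin{definition}[Symmetric network]
A network is \emph{symmetric} if $\mu$ is invariant under a group $\Gamma$ of permutations which is transitive on $[n]$.
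\end{definition}

If the total arrival rate of a symmetric network is $\lambda n$, then
\begin{equation}\label{eq_position}
\mu(\ell_i=v)\leq\lambda\qquad\text{for every position $i$ and vertex $v$,}
\end{equation}
and the load is $\lambda$. Examples are the model on any vertex-transitive graph (a ring, a torus, a hypercube, a Cayley expander), its variants where tasks arrive on edges or sample a few neighbours, and JSQ$(d)$ with any $d=d(n)$.

\section{Main results}

Write $Q_t=(Q_t^{(v)})_{v\in[n]}$ for the queue lengths started from $q$, and $|x|=\sum_v|x_v|$. At load below $1$ there is a unique stationary distribution $\Pi$. We let $Y$ be a stationary copy which uses the same arrivals and servings as $Q$.

\begin{definition}[Mixing time]
We set $\tmix(q)=\inf\{t\geq0:\dtv(\cL(Q_t),\Pi)\leq 1/e\}$.
\end{definition}

\begin{theorem}\label{thm_main}
For each $\lambda\in(0,1)$ there are $c,C>0$, depending only on $\lambda$, such that every symmetric network of load $\lambda$ has
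\begin{equation}\label{eq_main}
\e\big|Q^{(v)}_t-Y^{(v)}_t\big|\leq Ce^{-ct}\qquad\text{for all $q$, all $v\in[n]$ and all $t\geq C\max q$.}
\end{equation}
Moreover, for every integer $H\geq1$,
\[
c\,(\log n+H)\leq\max_{q:\,\max q\leq H}\tmix(q)\leq C(\log n+H).
\]
\end{theorem}

This covers the whole stability region. Of the two closest results which do the same, the first is for uniformly random choices.

\begin{theorem}[{\cite[Theorem 1.1]{LM06}}]
Fix $\lambda\in(0,1)$, $d\geq1$ and $A>0$. There is $\eta>0$ such that JSQ$(d)$ has $\dtv(\cL(Q_t),\Pi)\leq ne^{-\eta t}+2e^{-\eta n}$ whenever $|q|\leq An$ and $\max q\leq\eta t$.
\end{theorem}

Its proof uses that a long queue is rarely compared with other long queues, which fails when neighbours are fixed. The second is due to Rutten and Mukherjee \cite{RM23}. They allow a fixed number of choices on any compatibility graph where random routing is stable, and show that from the empty state the proportions of queues of each length approach stationarity at a polynomial rate $t^{-\alpha}$, with $\alpha\leq1$. The following variant of their bound assumes only that the load is below $1$ and that the rates are bounded.

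\begin{proposition}\label{prop_poly}
Suppose a network has load at most $\rho\in(0,1)$, and each vertex is listed at total rate at most $m$. Then $\e|Q_t-Y_t|\leq Cn\rho^{-\max q/2}\,t^{-\alpha}$ for all $t>0$, where $C,\alpha>0$ depend only on $\rho$ and $m$. In particular $\tmix(q)=n^{O(1)}$ if $\max q=O(\log n)$.
\end{proposition}

In this generality the mixing time really can be polynomial, however light the load.

\begin{theorem}\label{thm_slow}
For every $\rho>0$ there are $a>0$ and a sequence of connected graphs of bounded degree, with $n\to\infty$, such that the following holds. If tasks arrive at rate $a$ on each edge and list its ends in uniform order, then the load is at most $\rho$, but $\tmix(q)=n^{\Omega(1)}$ for some $q$ with $\max q=O(\log n)$.
\end{theorem}

On sparse graphs, forgetting in time gives independence in space. Below, local convergence means convergence in law of each ball around a uniform vertex, together with any marks it carries \cite{BS01}.

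\begin{corollary}\label{cor_space}
Consider the stationary model on a graph, with any $\lambda\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If the graph is vertex-transitive of degree $\Delta$ and the sets $A,A'$ are at distance at least $R$, then
\[
\dtv\Big(\cL(Y^{A},Y^{A'}),\,\cL(Y^{A})\otimes\cL(Y^{A'})\Big)\leq C\big(|A|+|A'|\big)e^{-cR/(\Delta+1)^2},
\]
where $c,C>0$ depend only on $\lambda$.
\item If graphs of bounded degree converge locally, so do their stationary queue lengths, to a law determined by the limit graph. On the $\Delta$-regular tree, the limit of random regular graphs, this law satisfies the bound in (a).
\end{enumerate}
\end{corollary}

\subsection{Dynamic hypergraphs}

The environment of \cite{FG25} is symmetric only in law, so it needs its own argument.

\begin{definition}[Dynamic regular hypergraph \cite{FG25}]\label{def_dynamic}
Take $d$ partitions of $[n]$ into blocks of size $2r$. Independently in each partition, each vertex at rate $\kappa$ exchanges places with a uniform vertex. Tasks arrive at rate $\lambda$ at each vertex and list, in uniform order, the union of its $d$ blocks.
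\end{definition}

Let $\tmix(q,g)$ be the mixing time of the queues and the partitions together, started from $(q,g)$. The order below was found in \cite{FG25} for sufficiently small $\lambda$.

\begin{theorem}\label{thm_dynamic}
Fix $\lambda\in(0,1)$ and $r,d\geq1$. Let $\kappa=\kappa(n)>0$, and if $d\geq2$ assume $\kappa=\Omega(1)$. For any $g$, and any $q$ with $\max q=O(\log n)$,
\[
\tmix(q,g)=O\left(\Big(1+\frac1\kappa\Big)\log n\right).
\]
\end{theorem}

\begin{remark}
Our rate $c$ in \eqref{eq_main} is very small for $\lambda$ near $1$, and we do not expect it to be sharp. We also do not prove logarithmic mixing on a static random regular graph, nor Theorem \ref{thm_dynamic} when $d\geq2$ and $\kappa\to0$.
\end{remark}

\section{The dependence structure}

All copies of the model are built from one Poisson process of \emph{arrivals} $(\ell,t)$, of intensity $\mu\otimes{\rm d}t$, and one of \emph{servings} $(v,t)$, of rate $1$ per vertex. A serving at an empty queue does nothing. Paths are right-continuous, $(\cF_t)$ is the natural filtration, and $\cG$ denotes the generator. Jump rates are bounded and our test functions grow at most exponentially, so Dynkin's formula always applies.

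An event is \emph{increasing} if it is preserved by adding arrivals and deleting servings, and \emph{decreasing} if its complement is increasing. We use three facts about a Poisson process $\omega$ of intensity $\nu$, from \cite[Theorems 20.4, 4.4 and 18.7]{LP18}.
\begin{itemize}
\item \emph{Harris' inequality}: bounded increasing functions of $\omega$ are non-negatively correlated. Applying it to the arrivals and then to the servings, the same holds for two increasing, or two decreasing, events in our sense.
\item \emph{Mecke's formula}: for $f\geq0$, the expected sum of $f(a_1,\dots,a_k,\omega)$ over tuples of distinct points of $\omega$ is $\int\e f(a_1,\dots,a_k,\omega\cup\{a_1,\dots,a_k\})\,{\rm d}\nu^{k}$.
\item \emph{The Poincar\'e inequality}: $\operatorname{Var}f(\omega)\leq\int\e(f(\omega\cup\{a\})-f(\omega))^2\,{\rm d}\nu$ for square-integrable $f$.
\end{itemize}

\subsection{Discrepancies}

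If $y=x+e_v$, we say that the pair $(x,y)$ has a \emph{discrepancy} at $v$, of \emph{height} $y_v$. Following one discrepancy is the method of \cite{LM06}, and the next lemma is essentially theirs apart from (b). The \emph{busy prefix} of an arrival, in a given copy of the model, is the longest initial segment of its list on which all queues are non-empty just after the arrival.

\begin{lemma}\label{lem_coupling}
\begin{enumerate}[label=(\alph*)]
\item Two copies with one discrepancy keep exactly one until its height reaches $0$, when it \emph{dies} and the copies agree. While it is at $v$, its height falls by $1$ at each serving at $v$. Otherwise its position and height change only at arrivals which the lower copy sends to $v$, and then the height rises by $0$ or $1$.
\item If an arrival moves the discrepancy from $v$ to $w$, then $v$ and $w$ lie in its busy prefix in the upper copy.
\item Queue lengths are increasing in the initial state and in the arrivals, and decreasing in the servings. Adding $H$ to every initial queue adds at most $H$ to each later queue.
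\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=x+e_v$ and $h=y_v$. The effect of a serving is clear. If $x$ sends an arrival to a vertex other than $v$, then $y$ makes the same choice. If $x$ sends it to $v$ and $y$ sends it to $w$, the new states are $y$ and $y+e_w$, and $y_w=\min_\ell y\in\{h-1,h\}$. This proves (a).

In the last case, entries listed before $v$ exceed $x_v$ in $x$, and entries listed before $w$ exceed $y_w$ in $y$. So these entries, and $v$ and $w$ themselves, are non-empty in $y+e_w$. This proves (b).

By (a) every update preserves the coordinatewise order, which gives the monotonicity in (c). Finally, arrivals commute with adding a constant, and $(x_v+H-1)_+\leq(x_v-1)_++H$.
\end{proof}

Given $x\leq y$, we join them by an increasing sequence of states which add one task at a time, and run all of these together. At any later time, the discrepancies of consecutive pairs which are alive at $v$ have as heights exactly the integers in $(x_v,y_v]$. In particular $|y-x|$ never increases.

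\begin{lemma}\label{lem_moment}
Suppose the load is at most $\rho<1$, and let $1<z<1/\rho$. Then $F_z(x)=\frac1n\sum_vz^{x_v}$ satisfies
\[
\cG F_z\leq-\gamma_zF_z+1,\qquad\gamma_z=(1-1/z)(1-\rho z).
\]
Hence $\e F_z(Q_t)\leq e^{-\gamma_zt}F_z(q)+1/\gamma_z$, there is a unique stationary distribution, and $\e F_z(Y_t)\leq1/\gamma_z$.
\end{lemma}

\begin{proof}
For $f\geq0$ on $[n]$, integrating the load condition over the sets $\{f>s\}$ gives $\sum_\ell\mu(\ell)\min_\ell f\leq\rho\sum_vf(v)$. So arrivals contribute at most $\rho(z-1)F_z$, and servings contribute at most $1-(1-1/z)F_z$. The rest follows from Dynkin's formula and Foster's criterion, as the empty state can be reached from every state.
\end{proof}

\subsection{Busy sets}

For the rest of this section the network is symmetric of load $\lambda<1$. Fix an integer $H\geq1$, let $Z$ be the copy started with $H$ tasks at every vertex, and put
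\[
\epsilon=\frac{1-\lambda}{8},\qquad\beta=\frac{\epsilon^4}{\log(1/\epsilon)}.
\]
A set $B\subset[n]\times[0,\infty)$ is \emph{separated} if any two of its points at the same vertex are at least $1$ apart in time.

The next proposition replaces the assumption of small $\lambda$. There are too few tasks to keep nearly all servers busy nearly all the time, and we transfer this global fact to an arbitrary set $B$ by covering space-time with copies of $B$. The idea of spreading a local event over the whole system is familiar from chessboard estimates \cite{FILS78}. Here Harris' inequality takes the place of reflection positivity.

\begin{proposition}\label{prop_busy}
Let $B\subset[n]\times[H/\epsilon,\infty)$ be finite and separated. Let $\cA$ be a deterministic finite set of arrivals at distinct positive times, and let $Z^{\cA}$ be $Z$ with these arrivals added. Then
\[
\p\big(Z^{\cA}\geq1\text{ at every point of }B\big)\leq e^{|\cA|-\beta|B|}.
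\]
\end{proposition}

\begin{proof}
Call this probability $p$. We may assume that $B\neq\emptyset$ and $|\cA|\leq\beta|B|$, and we show that $p\leq e^{-\beta|B|}$. An integer $J$ will tend to infinity with everything else fixed.

\textbf{1.} A \emph{cell} of index $i$ is a set $\{v\}\times[i\epsilon,(i+1)\epsilon)$. The points of $B$ lie in distinct cells, of index at most $i_0$ say. A \emph{translation} applies some $g\in\Gamma$ and delays time by $j\epsilon$, where $j\in\{0,\dots,J-1\}$. By transitivity, a uniform translate of $B$ meets a given cell of index in $[i_0,J)$ with probability exactly $|B|/(nJ)$. So
\[
M=\left\lceil\frac{nJ\log(1/\epsilon)}{|B|}\right\rceil
\]
independent translates all miss it with probability at most $\epsilon$. We can therefore fix $M$ translations whose copies of $B$ meet at least $(1-\epsilon)n(J-i_0)$ cells of index less than $J$. Call those cells \emph{covered}.

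\textbf{2.} For each of the $M$ translations $(g,j)$, start a copy at time $j\epsilon$ with $H$ tasks everywhere, and add the translate of $\cA$ to its arrivals. The event that it is non-empty on the translate of $B$ is increasing and has probability $p$. By Harris' inequality the intersection $E$ of these events has $\p(E)\geq p^M$.

Let $Z^*$ start empty at time $0$ and receive, besides the Poisson arrivals, all $M$ translates of $\cA$. Give it also $H$ extra tasks at every vertex at each positive multiple of $H/\epsilon$. Simultaneous additions are made in a fixed order, with these batches last. By Lemma \ref{lem_coupling}(c), the copy started at time $j\epsilon$ is at most $Z^*+H$ until the next batch, and at most $Z^*$ afterwards. That batch comes by time $j\epsilon+H/\epsilon$. So on $E$, the process $Z^*$ is non-empty at some point of every covered cell.

\textbf{3.} Let $N$ count the covered cells which contain no serving, but are followed at the same vertex by a cell which contains one. On $E$, each of them gives a different departure from $Z^*$. Hence $N\leq N'$ on $E$, where $N'$ is the number of tasks given to $Z^*$ by time $(J+1)\epsilon$. Using $e^{-\epsilon}(1-e^{-\epsilon})\geq\epsilon(1-2\epsilon)$ and $M|\cA|\leq\epsilon^4nJ+O(1)$, we have
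\[
\e N\geq(1-3\epsilon)\epsilon nJ-O(1),\qquad\e N'\leq(\lambda+2\epsilon)\epsilon nJ+O(1).
\]
These differ by at least $3\epsilon^2nJ-O(1)$. For large $J$, the event $E$ thus requires $N\leq\e N-\epsilon^2nJ$ or $N'\geq\e N'+\epsilon^2nJ$.

Now $N$ is a function of $n(J+1)$ independent indicators, one for each cell, and each changes it by at most $1$. The bounded differences inequality bounds the first probability by $e^{-\epsilon^4nJ}$. Bernstein's inequality gives the same bound for the second, since $N'$ is a constant plus a Poisson variable of mean at most $2\epsilon nJ$. Therefore $p^M\leq2e^{-\epsilon^4nJ}$. Take $M$\textsuperscript{th} roots and let $J\to\infty$.
\end{proof}

\subsection{Chains}

We next show that busy regions do not percolate in space-time. There is no bound on the degree, so paths are counted by the rates of the arrivals along them. A long list offers many ways to continue a path, but it matters only when a long prefix is busy, and that is exponentially unlikely in its length.

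Let $K\geq1/\epsilon$ be an integer, and call $[jK,(j+1)K)$ \emph{epoch} $j$.

\begin{definition}[Boxes and chains]
A \emph{box} has a set of vertices and an epoch, and arises in one of two ways.
\begin{itemize}
\item Each arrival gives one box, in its own epoch. If its busy prefix in $Z$ has more than $K$ entries, the box is a \emph{jam} and consists of those entries. Otherwise it is a \emph{link} and consists of the first $K$ entries of the list (or all, if there are fewer).
\item Each vertex $v$ and epoch $j$ give a box with vertex set $\{v\}$. It is a \emph{stall} if $Z^{(v)}\geq1$ throughout epoch $j$, and a \emph{rest} otherwise.
\end{itemize}
Two boxes \emph{touch} if they share a vertex and their epochs differ by at most $2$. Jams, stalls and rests are \emph{nodes}. Two nodes are \emph{adjacent} if they touch, or both touch the same link.

A \emph{chain from $v$} of length $s$ is a sequence of distinct nodes $a_1,\dots,a_s$, in epochs at least $H$, such that:
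\begin{itemize}
\item $a_1$ contains $v$ and has epoch $H$ or $H+1$;
\item two of the nodes are adjacent exactly when they are consecutive;
\item at most $s/2$ of the nodes are rests.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_chain}
There is $K$, depending only on $\lambda$, such that for all $v$ and $s>0$ the probability of a chain from $v$ of length at least $s$ is at most $2e^{-s}$.
\end{lemma}

\begin{proof}
\textbf{1.} Take a chain of length exactly $s$. For each consecutive pair which does not touch, choose a link touching both. These links are distinct, since otherwise two non-consecutive nodes would be adjacent. So the jams and the chosen links come from a set $\cA$ of at most $2s$ distinct arrivals.

Let the \emph{size} $k_i$ of $a_i$ be its number of vertices if it is a jam, and $K$ otherwise. The \emph{description} of the chain records the type and size of each node, which steps use a link, the vertex and epoch of each stall and rest, and the arrival of each jam and link.

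A jam supplies $k_i$ points where $Z\geq1$, namely its vertices at the time of its arrival. So does a stall, namely its vertex at the $K$ integer times of its epoch. Rests have the smallest size and are at most half of the nodes, so at least $\frac12\sum_ik_i$ points are supplied. Keep those from odd $i$ or those from even $i$, whichever are more. Nodes of equal parity do not touch, so we obtain a separated set $B$, determined by the description, with $|B|\geq\frac14\sum_ik_i$. Its times are at least $HK\geq H/\epsilon$.

By Mecke's formula and Proposition \ref{prop_busy}, the probability of a chain of length $s$ is at most the integral of
\[
\exp\Big(2s-\frac\beta4\sum_{i=1}^sk_i\Big)
\]
over descriptions, where arrivals are integrated against $\mu\otimes{\rm d}t$ and the other data are summed.

\textbf{2.} Fix the types and sizes. By \eqref{eq_position}, the lists with one of their first $k$ entries in a given set $A$ have total rate at most $k|A|$. So the choices of $a_1$ have mass at most $2Kk_1$. Given $a_i$, the choices of $a_{i+1}$ which touch it have mass at most $5Kk_ik_{i+1}$. The choices of a link and then $a_{i+1}$ have mass at most $5K^2k_i\cdot5K^2k_{i+1}$. The total mass is therefore at most $\prod_i30K^4k_i^2$.

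There are at most two types of each size, so the integral is at most
\[
\Big(60e^2K^4\sum_{k\geq K}k^2e^{-\beta k/4}\Big)^s.
\]
Choose $K$ so large that this is at most $e^{-s}$, and sum over the lengths.
\end{proof}

\section{Lower bounds on mixing time}

The distance to $\Pi$ does not increase with time. So if the laws at time $t$ from two initial states are at distance more than $2/e$, one of those states has mixing time at least $t$. From now on, $X$ is the copy started empty.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_main}]
By symmetry $\e X^{(1)}_t\leq t$, and vertex $1$ expects $t$ servings by time $t$. By Markov's inequality, the events $\{X^{(1)}_t\geq H/2\}$ and $\{Z^{(1)}_t<H/2\}$ each have probability at most $2t/H$. Since $3/4>2/e$, the worst mixing time is at least $H/16$. This suffices for bounded $n$.

For large $n$, note that $\frac{\rm d}{{\rm d}t}\e|X_t|\geq\lambda n-\e|X_t|$, so $\e|X_1|\geq\lambda n/2$. A discrepancy dies at rate at most $1$. Comparing $X$ with a copy started from the law of $X_1$ therefore gives
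\[
\e|X_{t+1}|-\e|X_t|\geq\lambda ne^{-t}/2.
\]
One more arrival or serving changes $|X_t|$ by at most $1$, so $\operatorname{Var}|X_t|\leq2nt$ by the Poincar\'e inequality. Also $\Pi$ stochastically dominates $X_{t+1}$. At $t=\frac14\log n$, Chebyshev's inequality gives $\dtv(\cL(X_t),\Pi)=1-O(n^{-1/2}\log n)$.
\end{proof}

Without symmetry, a lightly loaded network can hide a part which is critically loaded. We use trees to hold some queues so high that they refuse all the work they share with an expander. That a server with many neighbours can have a long queue in a stable network was shown in \cite{GBL24}; the trees iterate such an effect at bounded degree. Step 3 uses the hyperbolic cosine potential of \cite{PTW15}.

\begin{proof}[Proof of Theorem \ref{thm_slow}]
\textbf{1.} Choose an integer $j\geq1$ with $3/(3+2j)\leq\rho$, and set $a=2/(3+2j)$ and $D=16/a$. There are $\phi>0$ and $3$-regular graphs $S$, on arbitrarily large numbers $s$ of vertices, in which every set $A$ with $|A|\leq s/2$ has at least $\phi|A|$ boundary edges \cite{HLW06}. Let $L=3\lceil A_0\log s\rceil$ for a large constant $A_0$. Join each vertex of $S$ to the roots of $j$ complete $D$-ary trees of its own, each of depth $3L$. Then $s\leq n\leq s^{O(1)}$.

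Assign the traffic of each edge of $S$ equally to its ends, and that of each other edge to its end further from $S$. No vertex receives more than $3a/2$, so the load is at most $\rho$.

We compare two initial states. In both, a tree vertex $i$ levels above the leaves has $i$ tasks. The vertices of $S$ all have $L/3$ tasks in one state and $2L/3$ in the other.

\textbf{2.} We claim that $f_v(t)=\e4^{-Q^{(v)}_t}\leq2^{-i}$ for all $t$, when $v$ is at level $i$. This is clear for leaves and at time $0$. The edge to a child $u$ sends tasks to $v$ at rate at least $a/2$ when $x_u\geq x_v$, and
\[
4^{-x_v}\1_{x_u\geq x_v}\geq4^{-x_v}-\tfrac14\,4^{-x_u}.
\]
As $3aD/8=6$, the claim for the children gives
\[
f_v'\leq3f_v-\frac{3a}8\sum_{u\text{ child of }v}\Big(f_v-\frac{f_u}4\Big)\leq-3\big(f_v-2^{-i}\big),
\]
and the claim follows by induction. So at any given time a root has at most $L$ tasks with probability at most $4^L2^{-3L}=2^{-L}$. Except with probability at most $s^22^{-L}=o(1)$, every task arriving by time $s$ on an edge between $S$ and a root finds more than $L$ tasks at the root.

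\textbf{3.} Using the same arrivals, servings and initial values on $S$, define $\xi_t\in\mathbb Z^S$ as follows. Every serving subtracts $1$, tasks on edges of $S$ go to the lower end, and tasks on edges to roots always go to $S$. Since $aj+3a/2=1$, the average $\bar\xi_t$ is a martingale of variance $2t/s$. By Doob's inequality it stays within $L/12$ of its initial value until time $s$, with probability $1-o(1)$.

Put $\theta=a\phi/36$, $y_v=\xi_v-\bar\xi$, $g_v=\sinh\theta y_v$ and $\Phi=\sum_v\cosh\theta y_v$. The drift of $y_v$ is $\frac a2\sum_{u\sim v}\operatorname{sgn}(\xi_u-\xi_v)$, with the sum over neighbours in $S$. Its jumps have size at most $1$, and their squares have total rate at most $4$. By Taylor's theorem,
\[
\cG\Phi\leq-\frac{a\theta}2\sum_{uv\in E(S)}|g_u-g_v|+6\theta^2\Phi.
\]
Let $y_*$ be a median of $y$ and $g_*=\sinh\theta y_*$. Expansion of the level sets gives $\sum_{uv}|g_u-g_v|\geq\phi\sum_v|g_v-g_*|$.

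If $y_*>0$, there are at most $s/2$ negative $y_v$, and their absolute values sum to at least $sy_*/2$ because $\sum_vy_v=0$. Convexity of $\sinh$ on $[0,\infty)$ then gives $\sum_v|g_v-g_*|\geq s|g_*|/2$. The case $y_*<0$ is symmetric. Hence
\[
3\sum_v|g_v-g_*|\geq\sum_v|g_v|\geq\Phi-s,
\]
and so $\cG\Phi\leq-6\theta^2(\Phi-s)+6\theta^2\Phi\leq s$. By optional stopping, some $|y_v|$ reaches $L/12$ by time $s$ with probability at most $2(s+s^2)e^{-\theta L/12}$, which is $o(1)$ for large $A_0$.

\textbf{4.} With probability $1-o(1)$, until time $s$ all coordinates of $\xi$ stay in $(L/6,L/2)$ from the first initial state, and in $(L/2,5L/6)$ from the second. On this event and that of step 2, no serving in $S$ is wasted and no root takes a task shared with $S$, so the queues on $S$ equal $\xi$. The two laws at time $s$ are thus at distance $1-o(1)$. One of the two states has mixing time at least $s=n^{\Omega(1)}$.
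\end{proof}

\section{Upper bounds on mixing time}

\subsection{Symmetric networks}

A discrepancy which meets many rests has many chances to die. One which survives while meeting few rests must travel along a chain.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm_main}]
Take $K$ from Lemma \ref{lem_chain} and an integer $H\geq1$. Fix one of the $nH$ discrepancies between $X$ and $Z$, and let $\zeta$ be its time of death. Its upper copy lies below $Z$. So by Lemma \ref{lem_coupling}(b),
\begin{equation}\label{eq_move}
\text{if an arrival moves it from $v$ to $w$, then the box of that arrival contains $v$ and $w$.}
\end{equation}
It \emph{visits} $(v,j)$ if it is alive and at $v$ at some time in epoch $j$. The \emph{anchor} of $(v,j)$ is the first jam containing $v$ in epoch $j$ or $j+1$, if there is one. Otherwise it is the stall or rest at $v$ in epoch $j+1$. Call $(v,j)$ \emph{exposed} if its anchor is a rest. Let $R_j$ be the number of $v$ for which $(v,j)$ is visited and exposed, and set $R=\sum_{j=H}^{2H-1}R_j$.

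\textbf{1.} With $p=e^{-2K^2}$, we claim that on $\{\zeta>jK\}$
\begin{equation}\label{eq_kill}
\p\big(\zeta\leq(j+2)K\,\big|\,\cF_{jK}\big)\geq p\,\e\big(R_j\,\big|\,\cF_{jK}\big).
\end{equation}
Let $\sigma_v$ be the first time in epoch $j$ at which the discrepancy is alive and at $v$. On $\{\sigma_v<\infty\}$, condition on $\cF_{\sigma_v}$. Let $A_v$ be the event that no arrival during $(\sigma_v,(j+2)K)$ has $v$ among its first $K$ entries. By \eqref{eq_position}, it has conditional probability at least $p$.

The pair $(v,j)$ is exposed when no jam in epoch $j$ or $j+1$ contains $v$, and $Z^{(v)}$ vanishes at some time in epoch $j+1$. This event and $A_v$ are both decreasing in the arrivals and servings after $\sigma_v$. By the strong Markov property and Harris' inequality,
\[
\p\big(A_v,\ (v,j)\text{ exposed}\,\big|\,\cF_{\sigma_v}\big)\geq p\,\p\big((v,j)\text{ exposed}\,\big|\,\cF_{\sigma_v}\big).
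\]
When both events occur, \eqref{eq_move} shows that the discrepancy cannot leave $v$ before time $(j+2)K$. It therefore dies at $v$, at the latest when $Z^{(v)}$ vanishes in epoch $j+1$. It can die at only one vertex, so summing over $v$ proves \eqref{eq_kill}.

\textbf{2.} If $(w,j)$ is exposed, then by \eqref{eq_move} the discrepancy can move to $w$ in epoch $j$ only through a link. Arrivals with its current position among their first $K$ entries occur at rate at most $K$. So, given $\cF_{jK}$, the variable $R_j$ is dominated by $1+{\rm Pois}(K^2)$, and $\e(e^{R_j}\mid\cF_{jK})\leq3/p$.

Set $\theta=p/96$. Using $e^{\theta x}-1\leq\theta x+\theta^2e^x$ for $x\geq0$, and then \eqref{eq_kill}, we find on $\{\zeta>jK\}$
\[
\e\big(\1_{\zeta>(j+2)K}\,e^{\theta R_j}\,\big|\,\cF_{jK}\big)\leq1-(p-\theta)\e(R_j\mid\cF_{jK})+\frac{3\theta^2}p\leq e^{\theta/32}.
\]
Since $R_j$ is $\cF_{(j+2)K}$-measurable, this can be iterated along the even $j\in[H,2H)$, and along the odd ones. If $R>H/8$ then one of these two classes contributes more than $H/16$. By Markov's inequality,
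\begin{equation}\label{eq_many}
\p\big(\zeta>3HK,\ R>H/8\big)\leq2e^{\theta H/32-\theta H/16}=2e^{-\theta H/32}.
\end{equation}

\textbf{3.} Suppose instead that $\zeta>3HK$ and $R\leq H/8$. Consider the set of nodes consisting of the anchors of the pairs visited in epochs $H,\dots,2H-1$, together with all jams in these epochs. It contains at most $R$ rests.

The anchors are connected within this set. Indeed, the anchors of $(v,j)$ and $(v,j+1)$ touch. After a move from $v$ to $w$ in epoch $j$, the anchors of $(v,j)$ and $(w,j)$ both touch the link or jam responsible, by \eqref{eq_move}.

Take a shortest path in this set from the anchor of the first visit to that of the last, with $s$ nodes say. Only its consecutive nodes are adjacent. It goes from epoch $H$ or $H+1$ to an epoch at least $2H-1$, and each step changes the epoch by at most $4$. Hence $s\geq1+(H-2)/4\geq H/4$, and at most $H/8\leq s/2$ of its nodes are rests. It is therefore a chain of length at least $H/4$, from the position of the discrepancy at time $HK$.

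\textbf{4.} At time $HK$ each vertex holds at most $H$ of the discrepancies, by Lemma \ref{lem_coupling}(c). So the number of discrepancies in the case of step 3 is at most $H$ times the number of vertices from which there is such a chain. Lemma \ref{lem_chain} and \eqref{eq_many} now give
\begin{equation}\label{eq_sandwich}
\e|Z_t-X_t|\leq nH\big(2e^{-\theta H/32}+2e^{-H/4}\big)\qquad\text{for }t\geq3HK.
\end{equation}

Given $t\geq3K\max(1,\max q)$, choose $H=\lfloor t/(3K)\rfloor$ and let $Y'$ start from $Y_0\wedge H$. Both $Q$ and $Y'$ lie between $X$ and $Z$, so
\[
\big|Q^{(v)}_t-Y^{(v)}_t\big|\leq\big(Z^{(v)}_t-X^{(v)}_t\big)+\big(Y^{(v)}_t-Y'^{(v)}_t\big).
\]
The law $\Pi$ is unique, hence invariant under $\Gamma$, so the expectation of the right side is the same for every $v$. By Lemma \ref{lem_moment} with $z=\lambda^{-1/2}$,
\[
\e|Y_t-Y'_t|\leq\e|Y_0-Y_0'|\leq Cn\lambda^{H/2}.
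\]
With \eqref{eq_sandwich} this proves \eqref{eq_main}. The remaining case, $q=0$ and $t<3K$, is covered by the bound on $\e Y_t^{(v)}$ from the same lemma. Finally $\dtv(\cL(Q_t),\Pi)\leq\e|Q_t-Y_t|\leq Cne^{-ct}$, which bounds the mixing time.
\end{proof}

\subsection{General networks and locality}

Suppose each vertex is listed at rate at most $m$, where we may take $m\geq1$. Put $b=2m$ and $\varphi(h)=1-b^{-h}$. The height $h$ of a living discrepancy falls at rate $1$ and rises at rate at most $m$, so
\begin{equation}\label{eq_concave}
\cG\varphi(h)\leq(b-1)\,b^{-h}\Big(\frac mb-1\Big)\leq-\frac12b^{-h}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_poly}]
It suffices to compare $X$ with each of $Q$ and $Y$. In either case, let $N_h(t)$ be the expected number of discrepancies of height $h\geq1$, and let $G=\sum_hN_h\varphi(h)$. With $z=\rho^{-1/2}$, Lemma \ref{lem_moment} gives $\sum_hN_hz^h\leq M:=Cnz^{\max q}$ at all times. Define $\alpha$ by $b^\alpha=z$. By H\"older's inequality,
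\[
G\leq\sum_hN_h\leq\Big(\sum_hN_hb^{-h}\Big)^{\frac\alpha{1+\alpha}}M^{\frac1{1+\alpha}}.
\]
Then \eqref{eq_concave} yields $(G/M)'\leq-\frac12(G/M)^{1+1/\alpha}$, so $G\leq M(2\alpha/t)^\alpha$. To finish, note that $\sum_hN_h\leq2G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_space}]
Let the degrees be at most $\Delta$, and put $m=\Delta+1$. Recompute $X^{(v)}_t$ using only tasks which arrive within distance $2k$ of $v$. The result is a function of the arrivals and servings within distance $2k+1$.

If the result differs from $X^{(v)}_t$, trace the disagreement back to an omitted arrival. This finds $k$ arrivals at decreasing times in $[0,t]$, such that the first lists $v$ and consecutive lists intersect. By Mecke's formula, the probability of this is at most
\begin{equation}\label{eq_speed}
(m^2t)^k/k!.
\end{equation}

For (a), take $t=k/(em)^2$, so that \eqref{eq_speed} is at most $e^{-k}$. By \eqref{eq_main}, the recomputed value equals $Y^{(v)}_t$ except with probability $Ce^{-ck/m^2}$. The recomputed values on $A$ and on $A'$ are independent if $R>4k+2$. Taking the largest such $k$, and enlarging $C$ to cover small $R$, proves (a).

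For (b), Proposition \ref{prop_poly} shows that $X_t$ and $Y_t$ agree on a ball of fixed radius around a uniform vertex except with probability $O(t^{-\alpha})$, uniformly in $n$. Choose $t$ large, and then $k$ large in \eqref{eq_speed}. The stationary law on that ball is then approximated, uniformly in $n$, by a law which depends only on a larger ball of fixed radius. This gives convergence, to a law determined by the limit graph. The $\Delta$-regular tree is a local limit of finite Cayley graphs, because the free product of $\Delta$ groups of order $2$ is residually finite. So (a) passes to the limit.
\end{proof}

\subsection{Dynamic hypergraphs}

At each moment, the hypergraph of Definition \ref{def_dynamic} is a network of load $\lambda$ in which each vertex is listed at rate at most $m=1+d(2r-1)$. So Lemmas \ref{lem_coupling} and \ref{lem_moment} and inequality \eqref{eq_concave} still apply.

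\begin{proof}[Proof of Theorem \ref{thm_dynamic}]
Fix $z\in(1,2]$ with $\lambda z^2<1$, to be taken closer to $1$ in step 4. Constants below do not depend on $n$ or $\kappa$, only on its assumed lower bound.

\textbf{1.} Let $G=(F_z-1/\gamma_z)_+^2$, and note that $G\leq F_{z^2}$. Lemma \ref{lem_moment} and a second order expansion give
\[
\cG G\leq-2\gamma_zG+\frac{m+1}nF_{z^2}.
\]
As $F_{z^2}(q)=n^{O(1)}$, we have $\e F_{z^2}(Q_t)=O(1)$ and $\e G(Q_t)=O(1/n)$ for all $t\geq t_1:=C_1(1+1/\kappa)\log n$, if $C_1$ is large. By optional stopping, for any $T=O(\log n)$, with probability $1-o(1)$
\begin{equation}\label{eq_average}
F_z(Q_t)\leq M:=1+1/\gamma_z\qquad\text{for all }t\in[t_1,t_1+T].
\end{equation}
The same holds for $Y$.

Each partition is the image of a random transposition shuffle making $\kappa n$ steps per unit time. After $n\log n$ steps this shuffle is within $o(1)$ of uniform in total variation \cite{DS81}. So the two systems can be coupled to have the same hypergraph from time $t_1$ onwards, with probability $1-o(1)$. It remains to show that each coalesces, within a further time $T$, with the copy started empty at time $t_1$.

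\textbf{2.} Consider a discrepancy at $v$, of height $h$ and with upper state $y$. We will find a function $W$ of the pair and the hypergraph, equal to $0$ after death, which while the discrepancy lives satisfies
\begin{equation}\label{eq_W}
z^h\leq W\leq2nF_z(y),\qquad\cG W\leq-cW+CF_z(y).
\end{equation}
Choose $A$ such that $CM\leq\frac c2z^h+\frac A2b^{-h}$ for every $h\geq1$, and let $V=W+A\varphi(h)$. Until the bound in \eqref{eq_average} first fails, \eqref{eq_concave} gives
\[
\cG V\leq-\frac c2W\leq-c'V,\qquad c'=\frac{c}{2(1+A)}.
\]
Moreover $V\geq1$ before death. If $F_z\leq M$ at time $t_1$, there are $O(n)$ discrepancies, each with $V=O(n)$. So the probability that \eqref{eq_average} holds and one of them survives is $O(n^2e^{-c'T})$. This is $o(1)$ for a suitable $T=O(\log n)$, which proves the theorem given \eqref{eq_W}.

\textbf{3.} If $d=1$ and $\kappa\leq1$, let $W$ be the sum of $z^{y_u}$ over the block of $v$. Arrivals cannot move the discrepancy out of this block. By Lemma \ref{lem_moment} for a single block, arrivals and servings contribute at most $-\gamma_zW+2r$. Each pair of vertices is exchanged at rate $2\kappa/n$, so exchanges contribute at most $8rF_z(y)$. Since $F_z\geq1$, this is \eqref{eq_W}.

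\textbf{4.} Otherwise $\kappa\geq\kappa_0$ for a constant $\kappa_0>0$. Assume $n\geq4r$. In each partition the block of $v$ changes at rate $\nu=4r\kappa(n-2r)/n\geq\kappa_0$. Define $\theta\in(0,1)$ by $\theta/(1-\theta)=8m/\kappa_0$, and take $z$ so close to $1$ that
\[
2(z-1)\leq(1-\theta)^d,\qquad2(m+1)(z-1)\leq\kappa_0(1-\theta)^d.
\]
Let $h_i\leq h$ be the minimum of $y$ on the block of $v$ in partition $i$, and set
\[
u_i=\theta z^{h_i-h},\quad\Psi=\prod_{i=1}^d(1-u_i),\quad U=\sum_{i=1}^d\frac{u_i}{1-u_i},\quad W=z^h\Big(1+\frac{\kappa_0}\nu(1-\Psi)\Big).
\]
Then $\Psi\geq(1-\theta)^d$ and $z^h\leq W\leq2z^h$. There are four contributions to $\cG W$.
\begin{itemize}
\item \emph{Exchanges.} A changed block of $v$ has a new member, and a uniformly chosen new member is uniform among the $n-2r$ vertices outside the old block. So the new value of $z^{h_i}$ has mean at most $2F_z(y)$. As $\Psi$ is affine in each $u_i$, the contribution is at most $-\kappa_0z^h\Psi U+2d\kappa_0F_z(y)$.
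\item \emph{Arrivals which the lower copy sends to $v$.} These have rate at most $m$, and raise $W$ by at most $z^h(2(z-1)+\Psi)\leq2z^h\Psi$. The list contains a whole block of $v$, so they are possible only if some $h_i\geq h-1$. In that case $U\geq\theta/(z-\theta)\geq4m/\kappa_0$. The contribution is at most $\frac12\kappa_0z^h\Psi U$.
\item \emph{Other arrivals.} These fix $v$ and $h$. Each $h_i$ rises by $1$ at rate at most $m$, as the task must join a specified minimiser. The contribution is at most $m(z-1)z^hU$.
\item \emph{Servings.} Those away from $v$ cannot raise $W$. One at $v$ multiplies each $u_i$ by at most $z$, so the new value of $W$ is at most $W/z+(z-1)z^hU$.
\end{itemize}
By the choice of $z$, the terms containing $U$ have a non-positive sum. What is left is $\cG W\leq-(1-1/z)W+2d\kappa_0F_z(y)$, which is \eqref{eq_W}.
\end{proof}

\end{document}
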